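\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[A short proof of lifespan estimates for damped wave equations]{A short proof of the sharp lifespan estimates for the semilinear wave equation with a time-dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the estimates of lifespan and blow-up rates obtained by Fujiwara, Ikeda and Wakasugi for the equation $\Box u+b(t)u_t=|u|^p$. The upper estimates follow from a first order inequality that persists in time. The lower estimates follow from one weighted energy inequality and an elementary bound for the Fourier transform of the solution. This argument replaces the method of scaling variables, is the same in all dimensions, and needs less decay of the initial data.
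\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{dw}
\begin{cases}
\Box u+b(t)u_t=|u|^p, & t\in[0,T),\ x\in\R^n,\\
u(0)=u_0,\quad u_t(0)=u_1, & x\in\R^n,
\end{cases}
\end{equation}
where $\Box=\partial_t^2-\Delta$, $p>1$, and $u$ is real-valued. The damping coefficient is smooth and satisfies
\begin{equation}\label{b}
b_1(1+t)^{-\beta}\le b(t)\le b_2(1+t)^{-\beta},\qquad
|b'(t)|\le b_3(1+t)^{-1}b(t)
\end{equation}
with $b_1,b_2,b_3>0$ and $\beta\in[-1,1]$. For $\beta<1$, small solutions resemble those of a heat equation in the time variable
\[
B(t)=\int_0^t b(\tau)^{-1}\,d\tau,
\]
which maps $[0,\infty)$ onto itself. Their behavior is therefore governed by the exponent $p_F=1+2/n$ of Fujita \cite{Fu}. For $p<p_F$ we write
\[
\kappa=\Big(\frac1{p-1}-\frac n2\Big)^{-1}.
\]

For $b\equiv1$ and $n\le2$, Li and Zhou \cite{LZ} bounded the lifespan by $C\ep^{-\kappa}$ for data of size $\ep$ with positive mean. Todorova and Yordanov \cite{TY} and Zhang \cite{Zh} showed that $p_F$ is the critical exponent in every dimension. This was extended to time-dependent damping by Nishihara \cite{Ni}, by Lin, Nishihara and Zhai \cite{LNZ}, and by D'Abbicco, Lucente and Reissig \cite{DLR}. Ikeda and Wakasugi \cite{IW} determined the subcritical lifespan for $|\beta|<1$, up to an arbitrarily small loss in the exponent of the lower bound.

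Fujiwara, Ikeda and Wakasugi \cite{FIW} removed this loss, included $\beta=-1$, and obtained a blow-up rate for a localized average of the solution. They also proved the sharp lower bound for $p=p_F$ (see also Ikeda and Ogawa \cite{IO}). The matching critical upper bound, which is not part of \cite{FIW} and is not treated here, was found later \cite{LaZ,II,ISW}. Ikeda, Sobajima and Wakasugi \cite{ISW} also extended the upper and lower bounds to more general coefficients. Their lower bound, like that of \cite{FIW}, rests on the method of scaling variables of Gallay and Raugel \cite{GR} and Wakasugi \cite{Wa}.

Our aim is to prove all four main results of \cite{FIW} (Proposition 1.3, Corollary 1.4, and Propositions 1.6 and 1.7 of the arXiv version) by a simpler argument. We use the same class of solutions.

\begin{Definition}
A strong solution of \eqref{dw} on $[0,T)$ is a function
\[
u\in C([0,T);H^1)\cap C^1([0,T);L^2)\cap C^2([0,T);H^{-1})
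\]
that takes the given initial values and satisfies the equation in $H^{-1}$ at each time.
\end{Definition}

\begin{Definition}
The lifespan $T_0$ of a strong solution is the supremum of those $T$ for which it extends to a strong solution on $[0,T)$.
\end{Definition}

For $p\le p_F$, strong solutions are unique (see the appendix).

The upper estimates involve some explicit constants. By \eqref{b},
\begin{equation}\label{bprime}
|(1/b)'(t)|\le b_1^{-1}b_3(1+t)^{\beta-1}.
\end{equation}
We set
\[
L=\sup_{t\ge0}|(1/b)'(t)|,\qquad
K=\sup_{t\ge0}\frac{b(t)^{-2}}{\max\{1,B(t)\}}.
\]
Then $L\le b_1^{-1}b_3$, and $K\le b(0)^{-2}+2L$ because $(b^{-2})'\le2LB'$. For $\alpha>0$, let
\begin{equation}\label{mu}
\mu(\alpha)=\min\bigg\{1,\ \frac{p-1}2\,b(0)\alpha,\
\Big[\frac{2(p+1)}{(p-1)^2}K+\frac{2(L+1)}{p-1}\Big]^{-1}\bigg\}.
\end{equation}
Fix an integer $\ell>2p'$, where $p'=p/(p-1)$. For a Schwartz function $\phi\ge0$, put $\Phi=\ell(\ell-1)|\nabla\phi|^2+\ell\phi\Delta\phi$, so that $\Delta(\phi^\ell)=\Phi\phi^{\ell-2}$, and
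\[
A(\phi)=2^{p'-1}(p')^{-\frac1p}p^{\frac{1-p'}p}
\big\||\Phi|^{p'}\phi^{\ell-2p'}\big\|_{L^1}^{\frac1p}\|\phi^\ell\|_{L^1}^{\frac1{p'}}.
\]

The first result is a criterion for blow-up, valid for every $p>1$.

\begin{Proposition}\label{crit}
Let $\beta\in[-1,1]$ and $p>1$, and let $u$ be a strong solution of \eqref{dw} with lifespan $T_0$. Let $\phi\ge0$ be a Schwartz function and $I(t)=\int u(t,x)\phi(x)^\ell\,dx$. Suppose that $I'(0)>0$ and that $j$ is a number with
\[
0<j\le I(0)-A(\phi),\qquad
\eta:=\frac12\Big(\frac{j}{\|\phi^\ell\|_{L^1}}\Big)^{p-1}\le1.
\]
Then, with $\mu=\mu(I'(0)/j)$, we have $T_0\le B^{-1}(\mu^{-1}\eta^{-1})$ and
\[
I(t)-A(\phi)\ge j\big(1-\mu\eta B(t)\big)^{-\frac2{p-1}}\qquad(0\le t<T_0).
\]
\end{Proposition}

The choice $j=I(0)-A(\phi)$ gives \cite[Proposition 1.3]{FIW}. We check in the appendix that \eqref{mu} is at least as large as the constant used there.

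To apply the criterion to small data, fix a smooth, radially nonincreasing function $\psi$ with $\psi=1$ for $|x|\le1$ and $\psi=0$ for $|x|\ge2$, and put $\psi_R(x)=\psi(x/R)$.

\begin{Corollary}\label{upper}
Let $\beta\in[-1,1]$, $1<p<p_F$ and $(u_0,u_1)=\ep(a_0,a_1)$, where $a_0\in H^1\cap L^1$ and $a_1\in L^2\cap L^1$ have positive integrals $I_0$ and $I_1$. Put $R=(4A(\psi)/(\ep I_0))^{\kappa/2}$. Suppose that
\begin{equation}\label{small}
\int a_i\psi_R^\ell\,dx\ge\frac{I_i}2\quad(i=0,1),\qquad
\ep I_0\le2^{\frac1{p-1}}\|\psi^\ell\|_{L^1}R^n,
\end{equation}
as is the case for all small $\ep>0$. Then
\[
T_0\le B^{-1}(\mu_0^{-1}\ep^{-\kappa})
\]
and
\[
\int u(t,x)\psi_R(x)^\ell\,dx\ge\frac{\ep I_0}4\big(1-\mu_0\ep^\kappa B(t)\big)^{-\frac2{p-1}}\qquad(0\le t<T_0),
\]
where $\mu_0>0$ is given by \eqref{mu0} and does not depend on $\ep$.
\end{Corollary}

\begin{Remark}
In \cite{FIW}, the conditions \eqref{small} are written at a threshold $\ep_0$ and then used at each $\ep\le\ep_0$. Since the data may change sign, we state them at the value of $\ep$ where they are used.
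\end{Remark}

The next two results are the lower estimates. The weighted Sobolev spaces $H^{s,m}$ are defined at the end of this section.

\begin{Proposition}\label{lower}
Let $\beta\in[-1,1)$, $1<p<p_F$, $m>n/2$ and $N>0$. Let $(u_0,u_1)=\ep(a_0,a_1)$ with $\|a_0\|_{H^{1,m}}+\|a_1\|_{H^{0,m}}\le N$. There are $\ep_1,C_*>0$, depending only on $n,p,m,b$ and $N$, such that for $0<\ep\le\ep_1$ the problem \eqref{dw} has a strong solution with
\[
T_0\ge B^{-1}(C_*\ep^{-\kappa}).
\]
\end{Proposition}

\begin{Proposition}\label{lowercr}
For $p=p_F$, Proposition \ref{lower} holds with the conclusion
\[
T_0\ge B^{-1}\big(\exp(C_*\ep^{-(p-1)})\big).
\]
\end{Proposition}

\begin{Remark}
The hypothesis in \cite{FIW} is $m=1$ for $n=1$ and $m>n/2+1$ for $n\ge2$. In \cite{ISW}, $m>n/2$ is allowed for $n\ge2$, with data in $H^{2,m}\times H^{1,m}$. As in \cite{FIW}, the proof of the lower estimates applies equally to the nonlinearities $-|u|^p$ and $\pm|u|^{p-1}u$.
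\end{Remark}

Table \ref{tab} expresses these results in the original time variable, for small $\ep$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}\hline
 & $1<p<p_F$ & $p=p_F$\\ \hline
$\beta=-1$ & $\log T_0\sim\ep^{-\kappa}$ & $\log\log T_0\ge c\,\ep^{-(p-1)}$\\ \hline
$-1<\beta<1$ & $T_0\sim\ep^{-\kappa/(1+\beta)}$ & $\log T_0\ge c\,\ep^{-(p-1)}$\\ \hline
$\beta=1$ & $T_0\le C\ep^{-\kappa/2}$ & see Remark \ref{scale}\\ \hline
\end{tabular}
\medskip
\caption{The lifespan bounds proved in this paper}\label{tab}
\end{table}

Let us describe the method and its sources. The main simplification is in the lower estimates. The proofs in \cite{FIW,ISW} pass to scaling variables and subtract a Gaussian profile from the solution. In \cite{FIW}, the amplitude and the remainder are then controlled by five coupled energies taken from \cite{Wa}. These involve a primitive of the remainder for $n=1$ and a fractional integral for $n\ge2$, each with its own Hardy inequality. The estimates start at a large time, so a local theory in weighted spaces is needed as well.

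We estimate the solution itself, with a single energy, from time zero. The weight is a power of $\rho(t)+|x|^2$, where $\rho\sim1+B$. The closest earlier argument is that of Sobajima \cite{So}, based on \cite{SW}. It uses such weights for $b\equiv1$ and $m<n/2$, a range in which the exponent $\kappa$ is not reached. For $m>n/2$, the energy inequality leaves only one uncontrolled term, the unweighted $L^2$ norm of $u$. The Fourier splitting argument of Nash \cite{Na} and Schonbek \cite{Sc} reduces this term to $\|\hat u\|_{L^\infty}$, for which no decay is required. The required bound holds because the extrema of a damped oscillation decrease, as in the Sonin--P\'olya theorem \cite[Section 7.31]{Sz}. One application of the contraction principle then gives the solution on the whole time interval.

Weighted energies were combined with $L^1$ bounds for the source already in \cite{TY,DLR}. Those papers use exponential weights and rely on linear decay estimates, such as those of Wirth \cite{Wi}, which we do not need. Our multiplier contains an auxiliary function $g$ introduced in \cite{LNZ}.

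For the upper estimates, we keep the reduction to an ordinary differential inequality given in \cite{FIW}, which follows Fujiwara and Ozawa \cite{FO}. In \cite{FIW} that inequality is treated by constructing subsolutions and quoting a comparison lemma from \cite{LZ}. We replace both steps by a direct check that a first order inequality persists. The corresponding first order equation, with the power $(p+1)/2$, was used for constant damping in \cite{TY}, and the subsolutions of \cite{FIW} also solve it. The test function method \cite{ISW} and, for constant damping, the iteration argument of \cite{LRST} are other ways to bound the lifespan from above, but those papers do not state the rate in Proposition \ref{crit}.

Section 2 treats the ordinary differential inequality, Section 3 the upper estimates, and Section 4 the lower estimates. The appendix contains the uniqueness argument and the comparison of constants.

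Finally, we fix the notation. Function spaces and integrals in $x$ or $\xi$ are over $\R^n$, and $\hat f(\xi)=\int\exp(-ix\cdot\xi)f(x)\,dx$. The space $H^{s,m}$ has the norm given by
\[
\|f\|_{H^{s,m}}^2=\sum_{|\gamma|\le s}\int(1+|x|^2)^m|\partial^\gamma f|^2\,dx.
\]
The letters $c$ and $C$ denote positive constants independent of $t$, $T$ and $\ep$, and $X\sim Y$ means $cY\le X\le CY$.

\section{An estimate for an ordinary differential inequality}

\begin{Lemma}\label{ode}
Let $\beta\in[-1,1]$, $\alpha>0$, $0<\eta\le1$ and $\mu=\mu(\alpha)$. Suppose that $y\in C^2([0,T))$ satisfies $y(0)=1$, $y'(0)\ge\alpha$, and
\[
y''+by'\ge\eta y^p\qquad\text{wherever }y\ge1.
\]
Then $T\le B^{-1}(\mu^{-1}\eta^{-1})$ and $y\ge(1-\mu\eta B)^{-\frac2{p-1}}$ on $[0,T)$.
\end{Lemma}

\begin{proof}
Fix $0<\nu<\mu\eta$ and put
\[
q=\frac{p+1}2,\qquad k=\frac{2\nu}{p-1},\qquad D=y'-\frac kb|y|^q.
\]
By \eqref{mu}, we have $\nu<1$ and $D(0)>0$. On any interval $[0,t_1]$ where $D\ge0$, we have $y\ge1$ and $(y^{1-q})'\le-\nu/b$, so that
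\begin{equation}\label{ybound}
0<y^{-\frac{p-1}2}\le1-\nu B.
\end{equation}

Suppose that $D$ has a first zero $t_1$. By \eqref{ybound}, $\nu\max\{1,B(t_1)\}\le1$, and hence $\nu b(t_1)^{-2}\le K$. At $t_1$ we have $by'=ky^q$ and $y^q\le y^p=y^{2q-1}$. Therefore, at this point,
\begin{align*}
D'&\ge\eta y^p-ky^q-kLy^q-qk^2b^{-2}y^{2q-1}\\
&\ge y^p\Big(\eta-\nu\Big[\frac{2(L+1)}{p-1}+\frac{2(p+1)}{(p-1)^2}K\Big]\Big)
\ge y^p\Big(\eta-\frac\nu\mu\Big)>0,
\end{align*}
which is impossible at a first zero. Thus \eqref{ybound} holds on $[0,T)$. Letting $\nu\uparrow\mu\eta$ gives both assertions.
\end{proof}

\section{Proofs of Proposition \ref{crit} and Corollary \ref{upper}}

The two computations in this section follow \cite[Section 3]{FIW}.

\begin{proof}[Proof of Proposition \ref{crit}]
The function $I$ is of class $C^2$, and pairing the equation with $\phi^\ell$ gives
\[
I''+bI'=\int|u|^p\phi^\ell\,dx+\int u\,\Phi\phi^{\ell-2}\,dx.
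\]
(To identify the nonlinear term, pair with $\psi_R\phi^\ell$ and let $R\to\infty$, using monotone convergence.) By Young's inequality,
\[
|u\Phi|\phi^{\ell-2}\le\frac12|u|^p\phi^\ell
+\frac1{p'}\Big(\frac2p\Big)^{p'-1}|\Phi|^{p'}\phi^{\ell-2p'}.
\]
By H\"older's inequality, $\int|u|^p\phi^\ell\,dx\ge\|\phi^\ell\|_{L^1}^{1-p}|I|^p$. In view of the definition of $A=A(\phi)$, these give
\[
I''+bI'\ge\frac12\|\phi^\ell\|_{L^1}^{1-p}\big(|I|^p-A^p\big).
\]
Put $y=1+(I-I(0))/j$, so that $I\ge A+jy$. Wherever $y\ge1$, we have $I^p-A^p\ge(jy)^p$ and hence $y''+by'\ge\eta y^p$. Lemma \ref{ode} with $\alpha=I'(0)/j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{upper}]
Since $R\to\infty$ as $\ep\to0$, dominated convergence gives \eqref{small} for small $\ep$. Take $\phi=\psi_R$ and $j=\ep I_0/4$. By scaling,
\[
\|\phi^\ell\|_{L^1}=R^n\|\psi^\ell\|_{L^1},\qquad
A(\phi)=R^{-2/\kappa}A(\psi)=j.
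\]
Thus \eqref{small} implies $I(0)-A(\phi)\ge j$, $I'(0)/j\ge2I_1/I_0$ and $\eta\le1$. Since $(p-1)(1+n\kappa/2)=\kappa$ and $\mu(\cdot)$ is nondecreasing, we have $\mu(I'(0)/j)\,\eta\ge\mu_0\ep^\kappa$ with
\begin{equation}\label{mu0}
\mu_0=\frac12\,\mu\Big(\frac{2I_1}{I_0}\Big)\|\psi^\ell\|_{L^1}^{1-p}
A(\psi)^{-\frac{n\kappa(p-1)}2}\Big(\frac{I_0}4\Big)^\kappa.
\end{equation}
Both estimates now follow from Proposition \ref{crit}.
\end{proof}

\section{Proofs of Propositions \ref{lower} and \ref{lowercr}}

In this section $\beta\in[-1,1)$, $1<p\le p_F$, and
\[
\theta=m-\frac n2>0,\qquad \sigma=\frac n2(p-1)\in(0,1].
\]
The constants $C$ depend only on $n,p,m$ and $b$.

\subsection{The time scale and the weight}

Let $P(t)=\exp(-\int_0^tb\,d\tau)$ and, as in \cite{LNZ},
\[
g(t)=\frac1{P(t)}\int_t^\infty P(\tau)\,d\tau.
\]
Since $P$ decays faster than any power of $t$, both $\int_t^\infty P\,d\tau$ and $P/b$ tend to zero. The ratio of their derivatives is $1/(1-(1/b)')$, which tends to $1$ by \eqref{bprime}. Hence $bg\to1$ by l'H\^opital's rule. With some $c_0\in(0,1]$, we thus have
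\begin{equation}\label{g}
g'=bg-1,\qquad c_0\le bg\le C.
\end{equation}

Put $\delta=c_0/(8m^2+4)$, so that $\delta\le1/4$ and $m\delta\le1/8$. The function $g^2-\delta^2\int_0^tg\,d\tau$ is bounded above, since its derivative $g(2g'-\delta^2)$ is negative for large $t$. We can therefore fix $\rho_0\ge1$ such that $\rho(t)=\rho_0+\int_0^tg\,d\tau$ satisfies
\begin{equation}\label{rho}
\rho'=g,\qquad g^2\le\delta^2\rho,\qquad\rho\sim1+B.
\end{equation}

We define
\[
h=\frac{\rho}{\rho+|x|^2}\in(0,1],\qquad
w=\rho^{n/2}h^{-m},\qquad
\|\varphi\|_w=\|w^{1/2}\varphi\|_{L^2}.
\]
This norm depends on $t$, and on bounded time intervals it is uniformly equivalent to the norm of $H^{0,m}$. Direct computation gives
\begin{equation}\label{w}
w\ge\rho^{n/2},\qquad
\frac\rho g\,w_t=(mh-\theta)w,\qquad
\rho|\nabla w|\le2m\sqrt{h\rho}\,w.
\end{equation}
Moreover, $\int w^{-1}dx=\int(1+|x|^2)^{-m}dx<\infty$, so the Schwarz inequality gives
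\begin{equation}\label{L1}
\|\varphi\|_{L^1}\le C\|\varphi\|_w.
\end{equation}
For $0<T<\infty$, let $X_T$ be the Banach space $C([0,T];H^{1,m})\cap C^1([0,T];H^{0,m})$ with the norm
\[
\|u\|_{X_T}=\sup_{[0,T]}\big(\|u\|_w^2+\rho\|u_t\|_w^2+\rho\|\nabla u\|_w^2\big)^{1/2}.
\]

\subsection{Estimates for the linear problem}

Consider
\begin{equation}\label{lin}
\Box u+b(t)u_t=f,\qquad u(0)=u_0,\quad u_t(0)=u_1.
\end{equation}
We call $(u_0,u_1,f)$ \emph{regular} if $u_0,u_1\in C_0^\infty(\R^n)$ and $f$ is smooth with compact support in $[0,T]\times\R^n$. By the classical existence theorem and finite speed of propagation, \eqref{lin} then has a unique smooth solution, whose support in $[0,T]\times\R^n$ is compact.

\begin{Lemma}\label{fourier}
For regular data and $0\le t\le T$,
\[
\|\hat u(t)\|_{L^\infty}\le\|u_0\|_{L^1}+g(0)\|u_1\|_{L^1}+\int_0^tg(s)\|f(s)\|_{L^1}\,ds.
\]
\end{Lemma}

\begin{proof}
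Fix $\xi\ne0$ and let $y$ be a real solution of $y''+by'+|\xi|^2y=0$ on $[s,\infty)$. The energy $(y')^2+|\xi|^2y^2$ is nonincreasing. Hence, if $y'(t_1)=0$, then $|y(t)|\le|y(t_1)|$ for all $t\ge t_1$. In particular, $|y|\le1$ if $(y,y')(s)=(1,0)$.

Now let $(y,y')(s)=(0,1)$. Up to the first zero of $y'$ (for all time, if there is none) we have $y\ge0$, and so $(y'/P)'\le0$. On this interval, $y'\le P/P(s)$ and therefore $0\le y\le g(s)$. By the first paragraph, $|y|\le g(s)$ at all later times as well. The lemma follows by inserting these two bounds into Duhamel's formula for $\hat u(\cdot,\xi)$.
\end{proof}

The following estimate is the main step.

\begin{Proposition}\label{linear}
There is a linear map that assigns to $u_0\in H^{1,m}$, $u_1\in H^{0,m}$ and $f\in C([0,T];H^{0,m})$ a solution $u\in X_T\cap C^2([0,T];H^{-1})$ of \eqref{lin} with $\|u\|_{X_T}\le CQ$, where
\[
Q=\|u_0\|_{H^{1,m}}+\|u_1\|_{H^{0,m}}+\int_0^Tg\|f\|_w\,dt+\sup_{[0,T]}\rho\|f\|_w
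\]
and $C$ is independent of $T$.
\end{Proposition}

\begin{proof}
It suffices to prove the estimate for regular data. Indeed, such data are dense, so the solution map then extends by continuity, and $u_{tt}=\Delta u-bu_t+f$ passes to the limit in $C([0,T];H^{-1})$.

We define an energy density and a rescaled velocity by
\[
e=\frac12u^2+guu_t+\frac{\delta\rho}2\big(u_t^2+|\nabla u|^2\big),\qquad
z=\frac{\delta\rho}g\,u_t.
\]
By \eqref{rho}, we have $\rho u_t^2\le z^2$ and $|guu_t|\le\frac14u^2+g^2u_t^2\le\frac14(u^2+\delta\rho u_t^2)$. Hence
\begin{equation}\label{equiv}
e\le u^2+\delta\rho\big(u_t^2+|\nabla u|^2\big)\le4e.
\end{equation}
From the equation and the relations $1+g'=bg$ and $\rho'=g$, we obtain
\begin{align*}
\frac1g\,\partial_t\Big(\frac12u^2+guu_t\Big)
&=\dv(u\nabla u)+uf-|\nabla u|^2+u_t^2,\\
\frac1g\,\partial_t\Big(\frac{\delta\rho}2\big(u_t^2+|\nabla u|^2\big)\Big)
&=\dv(z\nabla u)+zf-\frac{bg}{\delta\rho}z^2+\frac\delta2\big(u_t^2+|\nabla u|^2\big).
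\end{align*}
We add these identities and multiply by $\rho$. Since $bg/\delta\ge8m^2+4$ and $\rho u_t^2\le z^2$, this gives
\[
\frac\rho g\,e_t\le\rho\dv\big((u+z)\nabla u\big)+\rho(u+z)f-\frac\rho2|\nabla u|^2-(8m^2+2)z^2.
\]
Let $E=\int we\,dx$. Integration by parts and \eqref{w} yield
\begin{align*}
\frac\rho gE'+\theta E\le\int w\Big\{&mhe+2m\sqrt{h\rho}\,|\nabla u||u+z|+\rho|f||u+z|\\
&-\frac\rho2|\nabla u|^2-(8m^2+2)z^2\Big\}\,dx.
\end{align*}
By \eqref{equiv}, $m\delta\le1/8$, $h\le1$ and Young's inequality, the three positive terms satisfy
\begin{align*}
mhe&\le mhu^2+\frac18z^2+\frac\rho8|\nabla u|^2,\\
2m\sqrt{h\rho}\,|\nabla u||u+z|&\le8m^2hu^2+8m^2z^2+\frac\rho4|\nabla u|^2,\\
\rho|f||u+z|&\le\frac\theta{16}u^2+z^2+C\rho^2f^2.
\end{align*}
Thus all terms in $z^2$ are absorbed, and $-\frac\rho8|\nabla u|^2$ remains. For the terms in $hu^2$, we use
\[
(m+8m^2)hw\le\frac\theta{16}w+C_1\rho^{n/2}
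\]
with $C_1=C_1(n,m)$. This holds because $w=\rho^{n/2}h^{-m}\le C\rho^{n/2}$ wherever $(m+8m^2)h>\theta/16$. Since $\frac\theta8\|u\|_w^2\le\frac\theta2E$ and $w\ge\rho^{n/2}$, we arrive at
\begin{equation}\label{main}
\frac\rho gE'+\frac\theta2E\le
\rho^{n/2}\Big(C_1\|u\|_{L^2}^2-\frac\rho8\|\nabla u\|_{L^2}^2\Big)+C\rho^2\|f\|_w^2.
\end{equation}

By Plancherel's theorem, the first term on the right is
\[
\frac{\rho^{n/2}}{(2\pi)^n}\int\Big(C_1-\frac\rho8|\xi|^2\Big)|\hat u|^2\,d\xi\le C\|\hat u\|_{L^\infty}^2,
\]
because the integrand can be positive only on a ball of volume $C\rho^{-n/2}$. Lemma \ref{fourier} and \eqref{L1} give $\|\hat u\|_{L^\infty}\le CQ$. The right-hand side of \eqref{main} is therefore at most $CQ^2$, and $E'<0$ whenever $E>2CQ^2/\theta$. As $E(0)\le CQ^2$, it follows that $E\le CQ^2$ on $[0,T]$. By \eqref{equiv}, this is the required estimate.
\end{proof}

\subsection{The nonlinear estimate and the completion of the proof}

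\begin{Lemma}\label{nonlin}
If $u,v\in X_T$, then $|u|^p\in C([0,T];H^{0,m})$, and on $[0,T]$ we have
\[
\big\||u|^p-|v|^p\big\|_w\le C\rho^{-\sigma}\big(\|u\|_{X_T}+\|v\|_{X_T}\big)^{p-1}\|u-v\|_{X_T}.
\]
\end{Lemma}

\begin{proof}
Since $(n-2)p<n$, we have the Sobolev embedding $H^1\subset L^{2p}$. We rescale it by $x\mapsto\sqrt\rho\,x$ and apply it to $w^{1/2}\varphi$. As $\sqrt\rho\,|\nabla w^{1/2}|\le mw^{1/2}$ by \eqref{w}, the result is
\begin{equation}\label{sob}
\|w^{1/2}\varphi\|_{L^{2p}}\le C\rho^{-\frac\sigma{2p}}\big(\|\varphi\|_w+\sqrt\rho\,\|\nabla\varphi\|_w\big).
\end{equation}
Next, $w\ge\rho^{n/2}$ implies
\[
w^{1/2}\big||u|^p-|v|^p\big|\le p\,\rho^{-\frac\sigma2}\big(w^{1/2}|u|+w^{1/2}|v|\big)^{p-1}w^{1/2}|u-v|.
\]
H\"older's inequality and \eqref{sob} give the estimate. The same computation with the weight frozen, applied to $u(t)$ and $u(t')$, gives the continuity.
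\end{proof}

\begin{proof}[Proof of Propositions \ref{lower} and \ref{lowercr}]
By \eqref{g}, \eqref{rho} and the substitution $s=B(t)$,
\[
\int_0^Tg\rho^{-\sigma}\,dt+\sup_{[0,T]}\rho^{1-\sigma}\le C\Lambda,
\qquad\text{where}\quad
\Lambda=1+\int_0^{B(T)}(1+s)^{-\sigma}\,ds.
\]
For $v\in X_T$, let $S(v)$ be the solution given by Proposition \ref{linear} for the data $\ep(a_0,a_1)$ and the source $f=|v|^p$. That proposition and Lemma \ref{nonlin} give $\|S(0)\|_{X_T}\le C_2N\ep$ and
\[
\|S(u)-S(v)\|_{X_T}\le C_2\Lambda\big(\|u\|_{X_T}+\|v\|_{X_T}\big)^{p-1}\|u-v\|_{X_T},
\]
with $C_2$ independent of $T$. Put $c_*=(2C_2)^{-1}(4C_2N)^{1-p}$, and suppose that
\begin{equation}\label{cond}
\Lambda\le c_*\ep^{-(p-1)}.
\end{equation}
On the closed ball of radius $2C_2N\ep$ in $X_T$, the map $S$ then has Lipschitz constant at most $1/2$, and so it maps this ball into itself. Its fixed point is a strong solution of \eqref{dw}. Thus \eqref{cond} implies $T_0\ge T$.

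It remains to choose $T$. Define $\ep_1$ by $\ep_1^{p-1}=c_*/4$, and let $\ep\le\ep_1$.

If $p<p_F$, then $\Lambda\le1+B(T)^{1-\sigma}/(1-\sigma)$ and $\kappa(1-\sigma)=p-1$. Hence \eqref{cond} holds for $B(T)=C_*\ep^{-\kappa}$, where $C_*^{1-\sigma}=(1-\sigma)c_*/2$.

If $p=p_F$, then $\Lambda=1+\log(1+B(T))$. Hence \eqref{cond} holds for $B(T)=\exp(C_*\ep^{-(p-1)})$, where $C_*=c_*/2$.
\end{proof}

\begin{Remark}\label{scale}
The assumption $\beta<1$ was used only to obtain \eqref{g} and \eqref{rho}. If $b(t)=b_0/(1+t)$ with $b_0\ge1+2(8m^2+4)^2$, then $g=(1+t)/(b_0-1)$, and both hold with $c_0=1$ because $2g'\le\delta^2$. So Propositions \ref{lower} and \ref{lowercr} remain true for this damping, and the exponent in Corollary \ref{upper} is sharp for it. This case is not covered by the lower estimates of \cite{FIW,ISW}.
\end{Remark}

\section*{Appendix}

\subsection*{Uniqueness}
Let $p\le p_F$, and let $u$ and $v$ be strong solutions with the same data. Their difference $d$ has zero data and satisfies $\Box d=|u|^p-|v|^p-bd_t$. Put $Y=\|d\|_{H^1}+\|d_t\|_{L^2}$. On a compact interval where both solutions exist, the embedding $H^1\subset L^{2p}$ bounds $\|\Box d\|_{L^2}$ by a constant multiple of $Y$. The energy inequality for the wave equation,
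\[
\|(d_t,\nabla d)(t)\|_{L^2}\le\int_0^t\|\Box d\|_{L^2}\,d\tau,
\]
and the bound $\|d(t)\|_{L^2}\le\int_0^t\|d_t\|_{L^2}\,d\tau$ then give $Y(t)\le M\int_0^tY\,d\tau$ for some $M$. Hence $Y=0$ by Gronwall's inequality.

\subsection*{Comparison of constants}
The constant $\mu(p,b,\beta,\alpha)$ of \cite{FIW} is \eqref{mu} with $L$ replaced by $b_1^{-1}b_3$ and $K$ replaced by
\[
\widetilde K=
\begin{cases}
b_1^{-2} & (\beta\le0),\\
b_1^{-2}\big\{2^{\frac1{1+\beta}}(1+B_4)\big\}^{2\beta} & (\beta>0),
\end{cases}
\]
where $B_4$ satisfies $B^{-1}(\tau)\le B_4(1+\tau)^{1/(1+\beta)}$. We have already seen that $L\le b_1^{-1}b_3$, and $K\le\widetilde K$ is clear for $\beta\le0$. For $0<\beta\le1$, put $\tau=\max\{1,B(t)\}$. Then $1+t\le(1+B_4)(2\tau)^{1/(1+\beta)}$, so
\[
b(t)^{-2}\le b_1^{-2}(1+t)^{2\beta}\le\widetilde K\tau^{\frac{2\beta}{1+\beta}}\le\widetilde K\tau,
\]
and again $K\le\widetilde K$. Thus $\mu(\alpha)\ge\mu(p,b,\beta,\alpha)$. The constant $\mu_0$ of \cite{FIW} is \eqref{mu0} with $\mu(p,b,\beta,2I_1/(3I_0))$ in place of $\mu(2I_1/I_0)$, so it is no larger than ours. Our upper estimates therefore imply those of \cite{FIW} with their original constants.

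\end{document}
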